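# SHARP BOUNDS ON THE OPENING VOLUME OF HYDRAULIC CRACKS OF ARBITRARY SHAPE

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a law for the opening volume $V$ of a crack at pressure $P$ in the square lattice beam model. Every large connected crack that is not space filling obeys asymptotically $2\pi\kappa PR^2\le V\le4\pi\kappa PR^2$, where $R$ is the radius of its smallest enclosing circle and $\kappa$ is an explicit compliance. Both constants are optimal, and neither depends on the breaking rule or on the outer boundary conditions. The same bounds hold exactly in isotropic and square symmetric continua, where the straight crack is the only shape of least volume. We also determine when $R$ may be replaced by the radius of gyration, and derive a sum rule linking the fractal dimension to the loads at rupture.

**PACS numbers:** 46.50.+a, 62.20.mt, 91.60.-x

&nbsp;

When a fluid is pumped into rock, the crack that it opens stays hidden, and one records only the pressure $P$ and the injected volume $V$. For a straight crack in a plane these two numbers give the length. But hydraulic cracks branch, and experiments in clay produce patterns of fractal dimension 1.4–1.5 [1]. One would like to know what $P$ and $V$ reveal about the size of a crack of unknown shape.

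Tzschichholz, Herrmann, Roman and Pfuff [2] introduced a beam lattice in which the pressure acts on the whole crack surface. Depending on the breaking rule, their simulations gave linear cracks or fractal ones with $d_f=1.56\pm0.05$. For both they observed $V\sim R_G^2$, where $R_G$ is the radius of gyration. They concluded that this relation is insensitive to the crack structure and to the outer boundary. Later studies of the model treated constant injection rates with quenched thresholds [3] and the finite size scaling of straight cracks [4]. To our knowledge the volume law has remained a numerical observation.

In continuum elasticity the volume is known for special shapes, such as ellipses [5], slightly curved cuts [6] and pores with simple conformal maps [7]. An irregular pore can be compared with inscribed and circumscribed ellipses [8]. A fractal crack, however, need not contain any ellipse or segment of comparable size, so this gives no useful lower bound. For arbitrary connected cracks, continuity of the elastic field with respect to the shape is known [9], and recently a monotonicity formula for the local energy in isotropic media was obtained [10]. The Laplacian counterpart of our question has a classical answer: the logarithmic capacity of a connected compact set lies between $R/2$ and $R$ [11]. Its proof uses conformal invariance, which is not available here.

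In this paper we prove the volume law for all connected cracks of the beam model and find its optimal constants. The continuum upper bound is the classical comparison with a circle. The new steps are the sharp lower bound, obtained from multivalued test fields, and the passage from the lattice to the continuum without any regularity of the crack.

We use the model of Ref. 2 on a square lattice of size $L$, with free, clamped or periodic outer boundaries. Beams have unit length and thickness. Site $i$ has a displacement $u_i$ and a rotation $\varphi_i$. For the beam from $i$ to $j=i+e$, let $n$ be $e$ turned by $+90^\circ$. Its strains are

$$\varepsilon=(u_j-u_i)\cdot e,\qquad s=(u_j-u_i)\cdot n-\tfrac12(\varphi_i+\varphi_j),\qquad\theta=\varphi_j-\varphi_i .$$

Its energy is $\frac12(\alpha\varepsilon^2+\beta s^2+\gamma\theta^2)$ with arbitrary $\alpha,\beta,\gamma>0$ [12]. Its tension, shear force and moment are $(f,S,M)=(\alpha\varepsilon,\beta s,\gamma\theta)$.

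A crack consists of $N$ broken beams, the central one among them. We draw each as the unit segment joining the centres of the two cells beside it, and we require the union $K$ of these segments to be connected. Each broken beam is replaced by a force dipole of strength $P$, and $V$ is the sum of $\varepsilon$ over the broken beams. Let $R$ be the circumradius of $K$, that is, the radius of the smallest disc containing it. We put

$$U=\frac VP+\frac N\alpha .\tag1$$

The second term accounts for the shortening that the broken beams themselves would undergo at pressure $P$. It is negligible compared with $R^2$ whenever $d_f<2$.

The continuum version of $U$ is defined for any compact connected set $K$. Let $q(x)=|x|^2/2$, and call a real function $\Phi$ admissible if it is smooth, has compact support and equals $q$ near $K$. With subscripts denoting derivatives, set

$$W(K)=\inf_{\Phi\ \rm admissible}Q(\Phi),\qquad Q(\Phi)=a\int\big(\Phi_{11}^2+2\rho\,\Phi_{12}^2+\Phi_{22}^2\big),\qquad\kappa=a\sqrt{\frac{1+\rho}2}.\tag2$$

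The infimum is unchanged if smoothness and compact support are replaced by $D^2\Phi\in L^2$ [13]. For the lattice we take $a=1/\alpha$ and $\rho=\alpha/\beta$.

Since $\int\Phi_{11}\Phi_{22}=\int\Phi_{12}^2$, the complementary energy of every square symmetric medium has this form, with $a>0$, $\rho>-1$ and Airy function $-P\Phi$. A crack of zero area in such a medium has $V=PW(K)$. For an isotropic plate $\rho=1$, and $1/\kappa$ is its Young modulus.

We shall prove the following two statements.

**(A)** *Consider lattice cracks with $R\to\infty$ and $L/R\to\infty$. If the rescaled cracks $K/R$ converge to $K_\infty$ in Hausdorff distance, then $U/R^2\to W(K_\infty)$, for each of the outer boundary conditions.*

**(B)** *For $a>0$ and $\rho>-1$, every compact connected set of circumradius $R>0$ satisfies*

$$2\pi\kappa R^2\le W(K)\le4\pi\kappa R^2.\tag3$$

*Equality holds on the left exactly when $K$ is a segment, of any direction. It holds on the right exactly when $K$ contains its circumcircle.*

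Every sequence of rescaled cracks has a subsequence converging to a compact connected set of circumradius one. Hence (A) and (B) give our main result,

$$\boxed{\;2\pi\kappa-o(1)\ \le\ \frac{V/P+N/\alpha}{R^2}\ \le\ 4\pi\kappa+o(1),\qquad\kappa=\frac1\alpha\sqrt{\frac{\alpha+\beta}{2\beta}}\;}\tag4$$

as $R\to\infty$ and $L/R\to\infty$, *uniformly over all connected cracks*. We shall see that every value between the two constants is reached by loopless cracks with $N=O(R)$. For the parameters of Ref. 2 the constants are about $6.31$ and $12.62$.

We begin by writing $U$ as a minimum. Assign the load $(f,S,M)=(-P,0,0)$ to each broken beam, and put $t=-(f,S,M)/P$ on all beams. Equilibrium says that $t$ is balanced: the work $\sum(t_1\varepsilon+t_2s+t_3\theta)$ vanishes for every allowed displacement. Inserting the actual displacement gives

$$U=\mathcal E(t),\qquad\mathcal E(t)=\sum_{\rm all\ beams}\Big(\frac{t_1^2}\alpha+\frac{t_2^2}\beta+\frac{t_3^2}\gamma\Big).$$

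Call $t'$ a competitor if it is balanced and equals $(1,0,0)$ on the broken beams. Then $t'-t$ vanishes on the broken beams and does no work on the actual displacement. It is therefore $\mathcal E$-orthogonal to $t$, and

$$\mathcal E(t')=U+\mathcal E(t'-t)\ge U.\tag5$$

Balanced loads derive from a discrete Airy function [14]. Encode the load of a beam by the affine function $J$ for which $t=(n\cdot\nabla J,\,-e\cdot\nabla J,\,J(\text{midpoint}))$. The work of this beam is

$$(t_1e+t_2n)\cdot(u_j-u_i)+J(j)\varphi_j-J(i)\varphi_i,$$

and $t_1e+t_2n$ is $\nabla J$ turned by $-90^\circ$. Balance at an interior site thus means that the four functions $J$, oriented around the site, add up to zero. Equivalently, each cell centre $x$ carries an affine function $A_x(y)=w_x+g_x\cdot(y-x)$, and $J=A_{x'}-A_x$ for the beam between $x$ and $x'=x+n$. Explicitly,

$$t_1=n\cdot(g_{x'}-g_x),\qquad t_2=-e\cdot(g_{x'}-g_x),\qquad t_3=w_{x'}-w_x-\tfrac12n\cdot(g_x+g_{x'}).\tag6$$

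The tangent planes of $q$ give $t=(1,0,0)$ on every beam. Since $K$ is connected, we can subtract one affine function from all the $A_x$ so that *$A_x$ is the tangent plane of $q$ at every cell centre $x\in K$.*

We now prove (A). Let $\Phi$ be admissible for $K_\infty$, and take for $A_x$ the tangent planes of $R^2\Phi(\cdot/R)$. For large $R$ these agree with the tangent planes of $q$ on $K$ and vanish near the outer boundary, so they define a competitor. Taylor expansion in (6) gives $\mathcal E=R^2Q(\Phi)+O(R)$. By (5),

$$\limsup U/R^2\le W(K_\infty).$$

For the converse we need a standard inequality (compare Ref. 10). Let $v$ be continuous, locally in $H^1$, and zero on a compact connected set of circumradius at least $r$. For a point $y$ of this set, every circle about $y$ of radius less than $r$ contains a zero of $v$. Wirtinger's inequality on these circles gives

$$\int_{|x-y|<r}|v|^2\le4r^2\int_{|x-y|<r}|\nabla v|^2.\tag7$$

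Take the true Airy function, subtract the tangent planes of $q$, and now let $(w_x,g_x)$ describe the difference. Let $w^R$ and $g^R$ be the bilinear interpolations of the values $w_x/R^2$ and $g_x/R$ at the points $x/R$. Both vanish on $K/R$. Since $U=O(R^2)$, Eq. (6) shows that on every bounded region

$$\|\nabla g^R\|_{L^2}=O(1),\qquad\|\nabla w^R-g^R\|_{L^2}=O(1/R).$$

By (7) and the ordinary Poincaré inequality, $g^R$ and $w^R$ are locally bounded in $H^1$. Along a subsequence realizing $\liminf U/R^2$ they converge weakly to $\nabla\Psi$ and $\Psi$, for some $\Psi$ locally in $H^2$. A partial derivative of a bilinear function is a convex combination of its difference quotients on two opposite edges. Jensen's inequality and weak lower semicontinuity therefore give

$$Q(q+\Psi)\le\liminf U/R^2 .$$

It remains to show that $Q(q+\Psi)\ge W(K_\infty)$. Cover a neighbourhood of $K/R$ of width of order $r$ by discs centred on $K/R$, of radius of order $r$ and bounded overlap. Apply (7) on each disc to $g^R$ and then to $w^R$. In the limit we get, for all small $r$,

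$$\int_{{\rm dist}(x,K_\infty)<r}\big(r^{-2}|\nabla\Psi|^2+r^{-4}\Psi^2\big)\le C.$$

Choose a cutoff $\chi_r$ equal to one near $K_\infty$, supported within distance $r$ of it, with $|D^j\chi_r|\le Cr^{-j}$ for $j\le2$. Then $\chi_r\Psi$ is bounded in $H^2$ and tends to zero in $L^2$, hence weakly in $H^2$. By Mazur's lemma, suitable convex combinations tend to zero strongly. The same combinations of $q+\Psi-\chi_r\Psi$ equal $q$ near $K_\infty$, and their energies tend to $Q(q+\Psi)$. In view of note 13, this proves (A).

We turn to (B), starting with the upper bound, for which we recall the solution for an ellipse [5,15]. The Fourier symbol of $Q$ is $p(\xi)=a(\xi_1^4+2\rho\xi_1^2\xi_2^2+\xi_2^4)$. Let $\langle\cdot\rangle$ be the average over unit vectors $\xi=(\cos\vartheta,\sin\vartheta)$. On these vectors $p=a[1+\frac12(\rho-1)\sin^22\vartheta]$, so $\langle1/p\rangle=1/\kappa$. By square symmetry, $2\kappa\langle\xi\xi^T/p\rangle$ is the unit matrix.

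For the ellipse $E=\{x\cdot\Gamma^{-1}x\le1\}$ define $\Phi_E$ by $\Phi_E(0)=0$ and

$$x-\nabla\Phi_E(x)=2\kappa\Big\langle\frac\xi{p(\xi)}\,{\rm sgn}(\xi\cdot x)\,\big[(\xi\cdot x)^2-\xi\cdot\Gamma\xi\big]_+^{1/2}\Big\rangle.\tag8$$

The right side vanishes on $E$, so $\Phi_E=q$ there. Outside $E$ its scalar product with $x$ is positive. It is continuous in $x$ and $\Gamma$, and these properties persist when $E$ degenerates to a segment. For nondegenerate $E$,

$$\widehat{D^2\Phi_E}=\frac{2\kappa}{\sqrt{\det\Gamma}}\;\xi\xi^T\,\frac{\xi\cdot\Gamma\xi}{p(\xi)}\;\widehat{1_E}.$$

To verify this, invert the transform in polar coordinates. One uses $\widehat{1_E}=2\pi\sqrt{\det\Gamma}\,J_1(h)/h$, where $h^2=\xi\cdot\Gamma\xi$, and the Bessel integral $\int_0^\infty J_1(r)\cos(r\sigma)\,dr$, which equals $1$ for $|\sigma|<1$ and $1-|\sigma|/\sqrt{\sigma^2-1}$ for $|\sigma|>1$.

Thus $D^2\Phi_E\in L^2$, and by Plancherel's theorem the bilinear form of $Q$ satisfies

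$$Q(\Phi_E,\Phi)=\frac{2\kappa}{\sqrt{\det\Gamma}}\int_E{\rm tr}(\Gamma D^2\Phi).\tag9$$

This equals $2\pi\kappa\,{\rm tr}\,\Gamma$ for $\Phi=\Phi_E$. By the divergence theorem it has the same value for every $\Phi$ admissible for $\partial E$. Slightly enlarging $E$ gives an upper bound on $W$, and the Cauchy–Schwarz inequality gives the matching lower bound for $\partial E$:

$$W(K)\le2\pi\kappa\,{\rm tr}\,\Gamma\quad\text{for }K\subset E,\qquad\text{with equality if }\partial E\subset K.\tag10$$

The disc yields the right half of (3). Thin ellipses yield $W\le2\pi\kappa R^2$ for a segment. Ellipses with semiaxes $R$ and $R'\le R$ give all the values $2\pi\kappa(R^2+R'^2)$. By (A), lattice trees that follow their boundaries realize the whole range in (4).

Suppose that equality holds on the right of (3), and let $E$ be the circumscribed disc. For every smooth $\chi$ with compact support off $K$, enlarging $E$ and passing to the limit shows that $Q(\Phi_E+\chi)\ge W(K)=Q(\Phi_E)$. Hence $Q(\Phi_E,\chi)=0$, and $\int_E\Delta\chi=0$ by (9). This can hold for all such $\chi$ only if $K$ contains $\partial E$.

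We come to the central step, the lower bound. A rotation by $45^\circ$ replaces $(a,\rho)$ by $\big(a(1+\rho)/2,\ (3-\rho)/(1+\rho)\big)$ and leaves $\kappa$ and $q$ unchanged. We may therefore assume $\rho\ge1$, and we scale to $a=1$. Define $\tau\ge1$ by $\tau+\tau^{-1}=2\kappa$, and put $\mu=\tau-\tau^{-1}$, so that $\mu^2=2\rho-2$. Introduce two area preserving complex coordinates,

$$z_1=\tau^{1/2}x_1+i\tau^{-1/2}x_2,\qquad z_2=\tau^{-1/2}x_1+i\tau^{1/2}x_2 .$$

They satisfy

$$z_1=\kappa z_2+\tfrac\mu2\bar z_2,\qquad z_2=\kappa z_1-\tfrac\mu2\bar z_1,\qquad z_1^2-z_2^2=\mu|x|^2.\tag{11}$$

Comparing symbols, we find for admissible $\Phi$

$$Q(\Phi)=\|\mathcal D\Phi\|^2,\qquad\mathcal D=\Delta+i\mu\,\partial_1\partial_2=4\frac\partial{\partial\bar z_1}\frac\partial{\partial z_2},$$

where $\|\cdot\|$ is the norm of $L^2$ on the plane.

Put the origin at the circumcentre. It lies in the convex hull of the points where $K$ touches the circumcircle. Hence there are two or three distinct points $y_j\in K$ and weights $\lambda_j>0$ with

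$$|y_j|=R,\qquad\sum\lambda_j=1,\qquad\sum\lambda_jy_j=0 .$$

Fix an admissible $\Phi$. Since $K$ is connected, the $y_j$ can be joined by a polygonal tree $T$ inside the open set on which $\Phi=q$. Off $T$ define

$$F_k=\prod_j\big(z_k-z_k(y_j)\big)^{\lambda_j}\quad(k=1,2),\qquad G_1=\frac{dF_1}{dz_1},\qquad G_2=\frac{z_2}{F_2},\tag{12}$$

with $F_k/z_k\to1$ at infinity. These functions are single valued, because a loop avoiding $T$ winds equally often about all the $y_j$ and the weights add up to one. With $m_k=\sum_j\lambda_jz_k(y_j)^2$ we have

$$F_k=z_k-\frac{m_k}{2z_k}+O(z_k^{-2}),\qquad G_k=1+\frac{m_k}{2z_k^2}+O(z_k^{-3}).\tag{13}$$

Since $0<\lambda_j<1$, both $1-G_k$ are square integrable. Our test field is $Y=2-G_1-\overline{G_2}$. It is chosen so that $|G_1|$, $|G_2|$ and $G_1G_2$ do not depend on where the cut $T$ runs. With $\Lambda={\rm Re}\int Y\,\mathcal D\Phi$, the inequality $\|\mathcal D\Phi-\overline Y\|^2\ge0$ reads

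$$Q(\Phi)\ge2\Lambda-\|Y\|^2 .\tag{14}$$

To evaluate the right side, write $\int_k$ for the limit of the area integral over $|z_k|<r$ as $r\to\infty$, and $\oint_k$ for the counterclockwise integral over $|z_k|=r$. The function $v=2\,\partial(q-\Phi)/\partial z_2$ vanishes near $T$, equals $\bar z_1$ far away, and satisfies $2\,\partial v/\partial\bar z_1=2-\mathcal D\Phi$. For large $r$, Stokes' theorem gives

$$\int_{|z_1|<r}(1-G_1)(2-\mathcal D\Phi)=-i\oint_1(1-G_1)\frac{r^2}{z_1}\,dz_1=0 .$$

The same holds with the indices exchanged and $\overline{\mathcal D}$ in place of $\mathcal D$. Therefore

$$\Lambda=2\,{\rm Re}\sum_k\int_k(1-G_k).\tag{15}$$

Expanding $\|Y\|^2$ and using $|1-G|^2=2\,{\rm Re}(1-G)-(1-|G|^2)$, we obtain

$$2\Lambda-\|Y\|^2=2\,{\rm Re}\,X+B_1+B_2,\tag{16}$$

$$X=\int_2(1-G_1G_2)+\Big(\int_1-\int_2\Big)(1-G_1),\qquad B_k=\int_k\big(1-|G_k|^2\big).$$

We first compute $X$ for $\mu>0$. By (11), the ratio $z_1/z_2$ is bounded and has positive real part. Hence

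$$F_1G_2=z_2\prod_j\Big(\frac{z_1(x-y_j)}{z_2(x-y_j)}\Big)^{\lambda_j},$$

with principal powers, is smooth across $T$ away from the $y_j$ and bounded near them. Since $dz_1\wedge dz_2=i\mu\,dx_1\wedge dx_2$, we may apply Stokes' theorem to the form $(z_1-F_1G_2)\,dz_2$, and outside a large disc to $(z_1-F_1)\,dz_2$. From (11) and the residue theorem,

$$\oint_2\frac{dz_2}{z_1}=\frac{2\pi i}\kappa,\qquad\oint_2\frac{z_1\,dz_2}{z_2^2}=\oint_1\frac{dz_2}{z_1}=2\pi i\kappa .$$

Together with (13) this gives

$$\int_2(1-G_1G_2)=\frac\pi\mu\Big(\frac{m_1}\kappa-\kappa m_2\Big),\qquad\Big(\int_1-\int_2\Big)(1-G_1)=\frac{\pi m_1}\mu\Big(\kappa-\frac1\kappa\Big).$$

Adding these and using the last identity in (11), we find

$$X=\frac{\pi\kappa}\mu(m_1-m_2)=\pi\kappa\sum_j\lambda_j|y_j|^2=\pi\kappa R^2.\tag{17}$$

For $\mu=0$ the two coordinates coincide. Writing $z=z_2$ and $c_j=z_2(y_j)$, we then have $1-G_1G_2=-\sum\lambda_jc_j/(z-c_j)$. The integral of $1/(z-c)$ over a large centred disc is $-\pi\bar c$, so (17) holds again.

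Next, $B_1=0$. Indeed $4|G_1|^2$ is the Laplacian, in the coordinate $z_1$, of the single valued function $|F_1|^2$. The flux of its gradient through a circle of small radius $\epsilon$ about $y_j$ is $O(\epsilon^{2\lambda_j})$, and the flux through $|z_1|=r$ is $4\pi r^2+o(1)$. If there are only two points, then $\lambda_1=\lambda_2=\frac12$ and $G_2=dF_2/dz_2$, so $B_2=0$ as well.

For three points we claim that $B_2>0$. As $|G_2|$ does not depend on the cut, we may cut along the two segments $c_1c_2$ and $c_2c_3$. By (13), $G_2$ has a single valued primitive $H=z_2+O(1/z_2)$ off the cut, continuous up to both banks. Green's formula gives

$$B_2=\tfrac12\,{\rm Im}\oint_{\rm cut}\overline H\,dH,$$

taken counterclockwise. This integral is unchanged when a constant is added to $H$. We may thus assume that the part of the contour that leaves $c_2$, rounds $c_1$ and returns starts with $H=-\zeta$ and ends with $H=\zeta$.

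On rounding $c_1$, the function $H-H(c_1)$ is multiplied by $e^{-2\pi i\lambda_1}$. Comparing the end values gives $H(c_1)=-i\zeta\cot\pi\lambda_1$. Also, the integrals of $\overline{(H-H(c_1))}\,dH$ over the two banks cancel. This part of the contour therefore contributes

$$\tfrac12\,{\rm Im}\big(2\zeta\,\overline{H(c_1)}\big)=|\zeta|^2\cot\pi\lambda_1 .$$

The part around $c_3$ is treated in the same way, with $-\zeta$ in place of $\zeta$. Hence

$$B_2=|\zeta|^2(\cot\pi\lambda_1+\cot\pi\lambda_3)=\frac{|\zeta|^2\sin\pi\lambda_2}{\sin\pi\lambda_1\,\sin\pi\lambda_3}.\tag{18}$$

If $\zeta$ were zero, $H$ would vanish at all the $c_j$ and would have the same multiplicative jumps as $1/F_2$. Then $HF_2$ would be an entire function asymptotic to $z_2^2$ with three zeros, which is impossible. So $B_2>0$.

Equations (14)–(18) give $Q(\Phi)\ge2\pi\kappa R^2+B_2$, where $B_2\ge0$ does not depend on $\Phi$. This proves the left half of (3). By (10), segments attain it.

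Suppose conversely that $W(K)=W_0$, where $W_0=2\pi\kappa R^2$. Then $B_2=0$, so there are just two points $y_j$. Let $I$ be the diameter joining them. Now $\|Y\|^2=2\Lambda-W_0$, and the Cauchy–Schwarz inequality sharpens (14) to

$$Q(\Phi)\ge\frac{\Lambda^2}{\|Y\|^2}=W_0+\frac{(\Lambda-W_0)^2}{2\Lambda-W_0}.\tag{19}$$

For the cut $T=I$ the branches are $G_k^0=(1-z_k(y_1)^2/z_k^2)^{-1/2}$, and they have positive real part. Their value of $\Lambda$ must be $W_0$, by (19) and $W(I)=W_0$. For any other cut, $G_k=\pm G_k^0$ pointwise. By (15), $\Lambda-W_0$ is then the sum over $k$ of the integrals of $4\,{\rm Re}\,G_k^0$ over the region where the sign is reversed.

If a point of $I$ were missing from $K$, then for every $\Phi$ we could choose $T$ to avoid one fixed small disc about that point. The $G_k^0$ change sign across $I$ while the $G_k$ are continuous in the disc, so the sign would be reversed on half of it. Thus $\Lambda-W_0$ would have a positive lower bound independent of $\Phi$, and (19) would give $W(K)>W_0$. Hence $K\supset I$.

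Finally let $y\in K$. A minimizing sequence for $K$ is also minimizing for $I$, and so are the functions $\Phi_E$ for ellipses shrinking to $I$. By the parallelogram law and (7), the fields $x-\nabla\Phi$ of both sequences converge locally in $H^1$ to the same limit. This limit is the continuous field $v$ given by (8) for $E=I$. Inequality (7) at $y$ passes to the limit, and dividing it by $r^2$ and letting $r\to0$ gives $v(y)=0$. But $y\cdot v(y)>0$ off $I$. Hence $K=I$, and the proof of (B) is complete.

Let us now return to the growth process of Ref. 2, in which surface beams break one at a time and only under tension. If both cells beside an intact beam lie on $K$, then (6) gives $f=-P$, so the beam cannot break. The crack is therefore a tree, and $N\le\pi(R+1)^2$. Since $\alpha\kappa>1/\sqrt2$, Eq. (4) gives

$$V/P\ge\big(\sqrt2-1-o(1)\big)\pi R^2/\alpha .$$

Thus $V\asymp PR^2$ for every large tree, even a space filling one, where $\asymp$ denotes equality up to bounded factors. This covers every realization of the process, for any breaking exponent $\eta$ and any positive or zero thresholds, annealed or quenched.

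It follows that the relation $V\asymp PR_G^2$ holds precisely for those families of trees in which $R_G\asymp R$. As a statement about all crack structures, only one half of it is true. Since $R_G\le R$, we have

$$V\ge(2\pi\kappa-o(1))\,PR_G^2\qquad\text{whenever }N=o(R^2).\tag{20}$$

This constant is also optimal. To see this, attach to each end of a straight crack a tree of about $R^{3/2}$ beams and diameter $O(R^{3/4})$. Then $R_G/R\to1$, while the limiting shape is still a segment.

In the other direction, some point of $K$ lies at distance at least $R$ from the centre of mass. By connectedness, at least $R/2-2$ broken beams lie within $R/2$ of that point. Hence $NR_G^2\ge R^3/9$ for large $R$. If $N\asymp R_G^{d_f}$, this gives

$$V\le CP\,R_G^{\,2(2+d_f)/3}.\tag{21}$$

The exponent cannot be lowered for any $d_f\in[1,2]$. Take a comb with about $r^{d_f-1}$ teeth of length $r$ in a square of side $r$, and attach a straight tail of length $\ell=r^{(2+d_f)/3}$. Then $N\asymp r^{d_f}$ and $R_G^2\asymp r^2+\ell^3/N\asymp r^2$, whereas $V\asymp P\ell^2$. For $d_f=1.56$ the exponent is about $2.37$. The exponent two measured in Ref. 2 therefore indicates that the simulated cracks have no such thin outliers.

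The volume law also constrains the loads at rupture. For a beam about to break, put

$$\omega=\frac1{P^2}\Big(\frac{(f+P)^2}\alpha+\frac{S^2}\beta+\frac{M^2}\gamma\Big).$$

The equilibrium load after the break is a competitor for the old crack, so (5) shows that $U$ increases by at least $\omega$. Conversely, we get a competitor for the new crack by replacing $A_x$, at the newly reached cell only, with the tangent plane of $q$. By (6) this changes four loads, each by $O(\sqrt\omega)$. By (5), $U$ increases by at most $C\omega$, where $C$ depends only on $\alpha,\beta,\gamma$. Summing over the history and using (4), we obtain

$$\sum_{\rm breaking\ events}\omega\asymp R^2.\tag{22}$$

This is an elastic analogue of Halsey's relation for diffusion-limited aggregation [16], and it holds for each single realization. A crack has $N\asymp R^{d_f}$ if and only if the mean of $\omega$ over its breaking events is of order $R^{2-d_f}$.

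&nbsp;

We have shown that the opening volume of a large fractal crack in the beam model depends only on its coarse shape, and that it always lies between the volume of a straight crack with the same circumradius and twice that volume. Pressure and injected volume therefore fix the size of the crack to within a factor $\sqrt2$:

$$\sqrt{\frac V{4\pi\kappa P}}\ \le\ R\ \le\ \sqrt{\frac V{2\pi\kappa P}}$$

asymptotically, and no narrower interval is possible without information on the shape.

Several questions remain. We have not computed $d_f$, nor shown which value in the range (4) a given breaking rule selects. Our compactness argument gives no rate for the error terms. If the moduli vary from beam to beam between positive bounds, (5) places the energy $\mathcal E(t)$ between its values for the two extreme homogeneous lattices, but the resulting constants need not be optimal. Like the model itself, the analysis is two dimensional and linear, and it ignores contact between the crack faces, loss of fluid and pressure gradients along the crack.
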